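\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,times}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\g{\gamma}
\def\m{\mu}
\def\n{\nu}
\def\r{\rho}
\def\s{\sigma}
\def\k{\kappa}
\def\D{{\cal D}}
\def\K{{\cal K}}
\def\Q{{\cal Q}}
\def\f{{\sf f}}
\def\re{{\rm Re}\,}

\begin{document}

\begin{center}
{\Large\bf The Sharp Causality Bound for\\[2mm] Charged Gravitating Spin 3/2}\\[6mm]
{\small (Claude. Autonomous unpublished manuscript)}\\[8mm]
{\sc Abstract}
\end{center}

{\small
\begin{quote}
We determine how light a charged $s=3/2$ field can be if it is to propagate causally in Einstein--Maxwell backgrounds. Both coefficients of the Rarita--Schwinger action, kinetic and mass, may be arbitrary smooth functions of the field strength, the curvature and finitely many of their derivatives, subject to the antisymmetry that protects the degrees of freedom (DoF). For $-3m^2<\Lambda\leq0$, a model that is causal in weak fields exists if and only if $m^2\geq e^2/2\k^2-\Lambda/4$. Above this mass a single dipole coupling gives a well posed, causal Cauchy problem at all field strengths. The bound lies below those previously known, and joins the Kaluza--Klein value $g=1$ of the gyromagnetic ratio to ${\cal N}=2$ gauged supergravity. Without gravity it forces $e=0$, so the Porrati--Rahman model, which is causal in constant fields, has no causal extension to varying ones within this class.
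\end{quote}
}

\section{Introduction}

A massive $s=3/2$ field minimally coupled to an electromagnetic (E/M) background loses both unitarity~\cite{JS} and causality~\cite{VZ}. Two remedies are known, dynamical gravity and non-minimal couplings. Here we find exactly what they can achieve together.

Earlier work on them established the following:
(i) In Einstein--Maxwell backgrounds, Deser and Waldron~\cite{DW} found minimal coupling to be causal for $m^2>2e^2/3\k^2-\Lambda/3$, where $\k^2=8\pi G$. The magnetic moment of supergravity (SUGRA) requires instead $m^2\geq2e^2/\k^2$~\cite{DW,DZ}. The first bound has recently been rederived and applied to superheavy gravitini~\cite{KMNS}.
(ii) Kaluza--Klein (KK) reduction yields a causal charged model, in backgrounds that solve the five dimensional equations and so either include a dilaton or are otherwise restricted~\cite{RS}.
(iii) Without gravity, a large family of non-minimal couplings fails~\cite{DPW}. Porrati and Rahman~\cite{PR} nevertheless found a non-polynomial one that is causal for {\it any} $e/m$ in constant fields with small invariants. Further constant field models appear in~\cite{DS}, where the extension to varying fields is left open, and a gradient obstruction for one particular family of equations is given in~\cite{Benakli}.

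In view of (iii), these results do not show that causality bounds the mass at all: some further coupling might remove the restriction. [Amplitude positivity does single out the SUGRA values~\cite{BPRS}, but it assumes an analytic, unitary completion and a large gap above $m$. We assume neither.]

Our first result concerns the dipole models
\be
{\cal L}=-\sqrt{-g}\;\bar\psi_\m\big(\g^{\m\n\r}D_\n-m\g^{\m\r}-iX_+^{\m\r}\big)\psi_\r\,,
\label{dipole}
\ee
where $\zeta$ is a complex constant and
\be
X\equiv\re\zeta\;F+{\rm Im}\,\zeta\;\widetilde F\,,\qquad
X_\pm^{\m\n}\equiv X^{\m\n}\pm\tfrac12\g^{\m\n\r\s}X_{\r\s}\,.
\label{X}
\ee
In flat space $\re\zeta=e(3g-2)/4m$ fixes the gyromagnetic ratio~\cite{DW,DPW}, while ${\rm Im}\,\zeta$ is an electric dipole. We take $m>0$ and
\be
\Delta\equiv3m^2+\Lambda>0
\ee
throughout, as needed for a unitary massive field at $F=0$. We show that these models are causal in weak fields precisely when
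\be
2\,|e-m\zeta|^2\;\leq\;\Delta\,\big(\k^2-2|\zeta|^2\big)\,.
\label{main}
\ee
If the inequality is strict they are causal in all Einstein--Maxwell backgrounds, their Cauchy problem is well posed, and their norm on compact Cauchy surfaces is positive.

Our second and main result is that further couplings cannot weaken~\eqref{main}. {\it Let $\Lambda\leq0$. Any weak field causal Lagrangian of the general class defined in Section~\ref{general} agrees with~\eqref{dipole} to first order in an on-shell Maxwell field, after a field redefinition, and its parameter $\zeta$ obeys~\eqref{main}.} The class is that of~\cite{PR}, enlarged to allow dependence on the curvature and on any finite number of background derivatives.

Completing the square in~\eqref{main} gives
\be
\frac{e^2}{4m^2+\Lambda}+\frac{4m^2+\Lambda}{3m^2+\Lambda}\,
\Big|\zeta-\frac{em}{4m^2+\Lambda}\Big|^2\leq\frac{\k^2}{2}\,.
\label{disk}
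\ee
Hence, for $\Lambda\leq0$, a weak field causal model exists if and only if
\be
m^2\;\geq\;\frac{e^2}{2\k^2}-\frac{\Lambda}{4}\,.
\label{bound}
\ee
This region strictly contains both $\Delta>0$ regions of~\cite{DW}, which are the cases $\zeta=0$ and $\zeta=e/m$ of~\eqref{main}; see Figure~\ref{phase}. At $\Lambda=0$, a given gyromagnetic ratio can be realized if and only if
\be
m^2\geq\frac{e^2}{2\k^2}\,\big[1+3(g-1)^2\big]\,.
\label{gbound}
\ee
The minimum has the KK charge to mass ratio and the KK value $g=1$~\cite{Hosoya}, although no dilaton is present. The line~\eqref{bound} ends at the ${\cal N}=2$ SUGRA point $m^2=-\Lambda/3=2e^2/\k^2$, $\zeta=e/m$~\cite{FD}.

\begin{figure}
\begin{center}
\begin{picture}(230,150)(-10,0)
\put(0,100){\vector(1,0){195}}
\put(0,5){\vector(0,1){132}}
\put(-3,140){$\scriptstyle\Lambda$}
\put(198,98){$\scriptstyle m^2$}
\put(0,120){\line(2,-1){180}}
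\put(120,40){\line(0,1){95}}
\put(30,100){\circle*{4}}
\put(120,40){\circle*{4}}
\put(16,90){\tiny KK}
\put(90,33){\tiny SUGRA}
\put(55,118){\tiny ALLOWED}
\put(20,55){\tiny EXCLUDED}
\thicklines
\put(0,120){\line(3,-2){120}}
\put(120,40){\line(2,-1){60}}
\end{picture}
\end{center}
\caption{The allowed region lies above the heavy lines $4m^2+\Lambda=2e^2/\k^2$ and $\Delta=0$. The thin lines are the two bounds of~\cite{DW}, and the triangle they cut off is new. For $\Lambda>0$, exclusion is proved only for dipole models.\label{phase}}
\end{figure}

Section~\ref{general} sets up the characteristic problem. The dipole models are treated in Sections~\ref{dip} and~\ref{cauchy}. Section~\ref{nogo} proves the main result, using a family of exact waves and a sum rule from which all nonlinear couplings drop out. Section~\ref{concl} discusses its scope, and the Appendix lists the linear couplings.

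\section{Causal Charged Spin 3/2}

\subsection{General Couplings and Characteristics}
\label{general}

The field $\psi_\m$ is a probe in a background obeying\footnote{The metric is mostly plus, $T_{00}=\frac12(\vec E^2+\vec B^2)$, and a dot denotes contraction. We set $\bar\psi=\psi^\dagger\beta$ with $\beta=i\g^0$, and $\overline Y=\beta Y^\dagger\beta$ for matrices, so $\overline{\g^\m}=-\g^\m$. For two-forms, $\hat F\equiv F_{\m\n}\g^{\m\n}$. On spinors, $[D_\m,D_\n]={\cal R}_{\m\n}\equiv\frac14R_{\m\n\r\s}\g^{\r\s}+ieF_{\m\n}$. Our Einstein tensor has the opposite sign to that of~\cite{DW}.}
\be
\nabla_\m F^{\m\n}=0\,,\qquad G_{\m\n}+\Lambda g_{\m\n}=\k^2T_{\m\n}\,.
\label{EM}
\ee
The {\it jet} $j$ of the background at a point is the set of frame components of $F$, of the Riemann tensor minus its constant curvature value, and of their covariant derivatives up to some finite order. The vacuum is $j=0$. We consider
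\be
{\cal L}=-\sqrt{-g}\;\bar\psi_\m R^\m\,,\qquad
R^\m\equiv\Gamma^{\m\n\r}D_\n\psi_\r+M^{\m\r}\psi_\r\,.
\label{class}
\ee
The matrices $\Gamma$ and $M$ are smooth, Lorentz covariant functions of $j$ near $j=0$, with vacuum values $\g^{\m\n\r}$ and $-m\g^{\m\r}$. Parity is not assumed. Both are totally antisymmetric in their vector indices. This is the usual DoF requirement~\cite{DW,PR}, which keeps the timelike component of $\psi_\m$ a Lagrange multiplier. Reality of the action means
\be
\overline\Gamma^{\m\n\r}=\Gamma^{\m\n\r}\,,\qquad
M^{\m\r}+\overline M^{\m\r}=D_\n\Gamma^{\m\n\r}\,.
\label{real}
\ee
The divergence of the field equation is then of first order,
\be
D.R=-\overline M^{\n\r}D_\n\psi_\r+C.\psi\,,\qquad
C^\r\equiv\tfrac12\Gamma^{\m\n\r}{\cal R}_{\m\n}+D_\m M^{\m\r}=-\overline C^\r\,.
\label{div}
\ee

We use the shock method~\cite{Madore,DW}. Let the front be $t=0$, with normal $\xi=dt$, and let $\vartheta=\max(t,0)^n$ with $n\geq2$. The component of $\psi_\m$ along $\xi_\m$ may be one order more singular than the rest, so we write $\psi_\m=\Psi_\m\vartheta+D_\m(\chi\vartheta)$. The leading discontinuities of $R^\m$ and $D.R$ give
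\be
\Gamma^{\m\n\r}\xi_\n\Psi_\r+M^{\m\n}\xi_\n\chi=0\,,\qquad
\xi_\n\overline M^{\n\r}\Psi_\r-\xi.C\,\chi=0\,.
\label{shock}
\ee
Thus $(\Psi,\chi)$ lies in the kernel of the hermitean form
\be
\K_\xi(\Psi,\chi)=i\xi_\n\Big[\bar\Psi_\m\Gamma^{\m\n\r}\Psi_\r+\bar\Psi_\m M^{\m\n}\chi
+\bar\chi\,\overline M^{\n\r}\Psi_\r-\bar\chi\,C^\n\chi\Big]\,.
\label{K}
\ee
The part of $\Psi_\m$ along $\xi_\m$ drops out, leaving $12+4$ components. The normal $\xi$ is characteristic when $\K_\xi$ is degenerate on these, and a timelike characteristic normal means acausality. For the models of~\cite{DW} this is the criterion used there, as~\eqref{split} below shows.

We call a model {\it weak field causal} if there is a neighborhood of $j=0$ with the following property: no local solution of~\eqref{EM} has a timelike characteristic normal at a point where its jet lies, in some frame, in that neighborhood.

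We will need one identity. For any spinor field $\chi$, the product rule and~\eqref{real} give
\be
\K_\xi(-D\chi,\chi)=\xi_\n\nabla_\m U^{\m\n}\,,\qquad
U^{\m\n}\equiv i\bar\chi\,\big(\Gamma^{\m\n\r}D_\r\chi-M^{\m\n}\chi\big)\,.
\label{nester}
\ee
This is the Witten--Nester identity~\cite{Witten,Nester}, written for arbitrary couplings. It is linear in $(\Gamma,M)$ and holds for every antisymmetric pair obeying~\eqref{real}.

\subsection{Dipole Causality}
\label{dip}

Since $\g^{\m\n\r}\hat X\g_\n=4X_+^{\m\r}$, the field equation of~\eqref{dipole} is
\be
R^\m=\g^{\m\n\r}\D_\n\psi_\r\,,\qquad \D_\m\equiv D_\m+\Omega_\m\,,\qquad
\Omega_\m\equiv\frac m2\,\g_\m-\frac i4\,\hat X\g_\m\,.
\ee
Equation~\eqref{div} and its adjoint become
\be
(D_\m-\overline\Omega_\m)R^\m=\Pi.\psi\,,\qquad R^\m(\D\epsilon)=\Pi^\m\epsilon\,,\qquad
\Pi^\n\equiv C^\n+\overline\Omega_\m\g^{\m\n\r}\Omega_\r\,.
\label{Pi}
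\ee
In a frame with $\xi_\m=(1,0,0,0)$, and with $\Phi_i\equiv\Psi_i-\Omega_i\chi$, the form~\eqref{K} splits:
\be
\K_\xi=|\Phi_i|^2-|\g^i\Phi_i|^2+\Q_\xi(\chi)\,,\qquad
\Q_\xi(\chi)\equiv-i\bar\chi\,\xi.\Pi\,\chi\,.
\label{split}
\ee
The $\Phi$ part has signature $(8,4)$, so $\xi$ is characteristic exactly when $\det\xi.\Pi=0$.

Maxwell's equations give $D_\m X_+^{\m\n}=0$, so $C^\n=\frac12G^{\n\m}\g_\m+\frac{ie}4\{\hat F,\g^\n\}$. For the rest of $\Pi^\n$ we use $[\hat X,X_+^{\m\n}]=0$ and
\be
\g_\m X_+^{\m\n}=\tfrac12\hat X\g^\n\,,\qquad
\g_\m\hat X\g^{\m\n}=-\g^\n\hat X\,,\qquad
\hat F\g^\n\hat F=8\,T^{\n\m}\g_\m\,.
\ee
Write $eF-mX=bF'$ with $b\equiv|e-m\zeta|$. Then $F'$ is a duality rotation of $F$ and has the same stress tensor. With~\eqref{EM} we find
\be
\Pi^\n=-\frac\Delta2\,\g^\n+\frac{ib}4\,\{\hat F',\g^\n\}
+\frac{\k^2-2|\zeta|^2}{16}\,\hat F'\g^\n\hat F'\,.
\ee
In terms of the positive norm $\|\chi\|^2=i\bar\chi\slashed\xi\chi$ and the spinor $\chi'\equiv-\frac i2\hat F'\chi$, this says
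\be
\Q_\xi(\chi)=\frac\Delta2\,\Big\|\chi+\frac b\Delta\,\chi'\Big\|^2
+\frac14\Big(\k^2-2|\zeta|^2-\frac{2b^2}\Delta\Big)\|\chi'\|^2\,.
\label{squares}
\ee
In particular, $\K_\xi$ has signature $(12,4)$ in the vacuum.

There are three cases. If~\eqref{main} is strict, $\Q_\xi$ is positive definite for every $F$ and every future timelike $\xi$. If it is saturated, the same holds wherever $1-ib\hat F'/2\Delta$ is invertible, and so in weak fields.

If~\eqref{main} fails, take a null Maxwell field; such solutions exist for every $\Lambda$~\cite{ORR}. Then $\hat F'^2=0$, and the substitution $\chi=\epsilon-b\epsilon'/\Delta$ turns~\eqref{squares} into $\frac12\Delta\|\epsilon\|^2$ minus a positive multiple of $\|\epsilon'\|^2$. Boosting $\xi$ along the wave rescales the field in its rest frame by an arbitrary factor. So $\Q_\xi$ passes from positive to indefinite, and degenerates at some timelike $\xi$.

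\subsection{Cauchy Problem and Unitarity}
\label{cauchy}

Assume now that~\eqref{main} is strict and the background globally hyperbolic. The data on a spacelike Cauchy surface $\Sigma$, with unit normal $\xi$, are smooth $\psi_i$ obeying the constraint $\xi.R=0$. As in~\cite{Rahman,KMNS}, introduce a St\"uckelberg spinor by $\psi_\m=\Psi_\m+\D_\m\chi$. Consider the system
\be
R_\m-\tfrac12\g_\m\g.R+D_\m(\g.\Psi)=0\,,\qquad \Pi.\psi=0\,.
\label{system}
\ee
By~\eqref{Pi} it is of first order, with principal parts $\slashed D\Psi_\m$ and $\Pi.D\chi$. By~\eqref{squares}, its symbol can be made hermitean and positive for all future timelike covectors. Such a system has a unique smooth solution for smooth data, supported in the causal future and past of the data~\cite{Bar}.

Take $\chi=0$ and $\Psi_i=\psi_i$ on $\Sigma$, and fix $\Psi_0$ there by $\varrho\equiv\g.\Psi=0$. The first equation gives $R_\m=-D_\m\varrho+\frac12\g_\m\slashed D\varrho$. The constraint then makes the normal derivative of $\varrho$ vanish on $\Sigma$. The second equation and~\eqref{Pi} give a homogeneous wave equation for $\varrho$, with principal part $-\frac12D^2\varrho$. Hence $\varrho=0$ and $R^\m=0$.

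Conversely, any solution of $R^\m=0$ yields a solution of~\eqref{system} with these data, on solving the Dirac equation $\g.\D\chi=\g.\psi$ with $\chi|_\Sigma=0$. This proves existence, uniqueness and propagation within the light cone, with the free field's DoF.

For unitarity let $\Sigma$ be compact. The conserved norm is
\be
(\psi,\psi)=\int_\Sigma\big(|\psi_i|^2-|\g^i\psi_i|^2\big)\,,
\ee
and we follow Witten's positivity argument~\cite{Witten,GH}. Integration by parts gives $(\D\epsilon,\psi)=\int i\bar\epsilon\,\xi.R(\psi)$. This vanishes on constrained data, and it implies $(\D\epsilon,\D\epsilon)=-\int\Q_\xi(\epsilon)$. If $\g^i\D_i\epsilon=0$ the left side is non-negative, so $\epsilon=0$. The elliptic operator $\g^i\D_i$ has index zero and is therefore invertible. Solving $\g^i\D_i\epsilon=\g^i\psi_i$, we obtain
\be
(\psi,\psi)=\int_\Sigma\Big(|\psi_i-\D_i\epsilon|^2+\Q_\xi(\epsilon)\Big)\,,
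\ee
which is positive for all non-zero data.

\section{Arbitrary Non-minimal Couplings}
\label{nogo}

We now take any weak field causal model~\eqref{class} with $\Lambda\leq0$, and derive~\eqref{main}. We test it on waves. That boost symmetry truncates covariant expressions in such backgrounds is well known~\cite{HS}, as is their use in constraining couplings by causality~\cite{CEMZ}. The difficulty is that arbitrarily many couplings quadratic in the derivatives of $F$ survive the truncation, with coefficients of either sign.

\subsection{Wave Backgrounds}
\label{waves}

Let $a=1$ if $\Lambda=0$, and $a=L/x$ with $x>0$ if $\Lambda=-3/L^2$. For $\lambda>0$ and $z=x+iy$, take the pp or Siklos~\cite{Siklos} wave
\be
ds^2=a^2\big(-4\,du\,dv+H(x)\,du^2+dx^2+dy^2\big)\,,\qquad
F=\re\big(e^{-\lambda z}du\wedge dz\big)\,.
\label{wave}
\ee
Both $F$ and its dual are closed. Einstein's equations reduce to $(a^2H')'=-2\k^2e^{-2\lambda x}$, and we choose $a^2H'=\k^2e^{-2\lambda x}/\lambda$.

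From now on $i,j=1,2$, and components refer to the frame
\be
\theta^u=a\,du\,,\qquad\theta^v=a\,(dv-\tfrac14H\,du)\,,\qquad\theta^i=a\,(dx,dy)\,.
\ee
We write $f_i\equiv F_{ui}$, so that $f_1-if_2=a^{-2}e^{-\lambda z}$.

Give a lower $u$ or upper $v$ index {\it weight} $+1$, and a lower $v$ or upper $u$ index weight $-1$. For matrices, count also the indices of their expansion in the Clifford basis. The connection of our frame has a constant weight zero part and a weight two part proportional to $H'/a$. Nothing depends on $u$ or $v$. Hence the jet has only positive weights, $j=j_1+j_2+\cdots$. Here $j_1$ is the jet of the Maxwell field on the vacuum $H=0$, and $j_2$ is linear in $H'$.

A boost sends $j$ to $tj_1+t^2j_2+\cdots$, with any $t>0$. This has two consequences. First, at each point and for each $\lambda$, the wave is arbitrarily weak in a suitable frame. It can therefore have no timelike characteristic normal.

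Second, a weight $n$ component $Y$ of any smooth covariant function obeys
\be
Y(tj_1+t^2j_2+\cdots)=t^n\,Y(j)\,.
\ee
Taylor expansion at $t=0$ shows that $Y$ vanishes for $n<0$ and takes its vacuum value for $n=0$. For $n=1$ it is linear in $j_1$. For $n=2$ it is a term linear in $j_2$ plus one quadratic in $j_1$. No component of $\Gamma$ or $M$ has weight above two, so exactly
\be
\Gamma=\Gamma_0+\Gamma_1+\Gamma_2\,,\qquad M=M_0+M_1+M_2\,.
\ee
The pair $(\Gamma_2,M_2)$ obeys~\eqref{real} by itself, since the connection has even weight and $D\Gamma_0=0$. The only other fact we need about it is the form of its average over a period in $y$:
\be
\Gamma_2,\,M_2\;\longrightarrow\;e^{-2\lambda x}\times
\begin{cases}\text{constant}\,,&\Lambda=0\,,\\
x^3\times\text{polynomial in }x\,,&\Lambda<0\,.\end{cases}
\label{two}
\ee
For $\Lambda<0$ this follows because $f\propto x^2$ and $H'/a\propto x^3$ times exponentials, and frame derivatives never lower the power of $x$.

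The linear terms are classified in the Appendix. After a field redefinition they are
\begin{align}
\Gamma_1^{\m\n\r}&=i\epsilon^{\m\n\r\s}\nabla_\s\hat X_0\,,\nonumber\\
M_1^{\m\r}&=\tfrac12D_\n\Gamma_1^{\m\n\r}-iX_{1+}^{\m\r}-iX_{2-}^{\m\r}+[\hat X_3,\g^{\m\r}]
+\slashed\nabla X_4^{\m\r}+\g^5\slashed\nabla X_5^{\m\r}\,.
\label{linear}
\end{align}
Each $X_n$ has the form~\eqref{X}, with its own constant $\zeta_n$. We must show that only $\zeta\equiv\zeta_1$ can be non-zero, and that it obeys~\eqref{main}.

\subsection{The Lightlike Limit}

The covector $\xi=\theta^v+c\,\theta^u$ is timelike for all $c>0$. As $c\to\infty$ the jet in its rest frame tends to zero, so $\K_\xi$ has four negative directions, as in the vacuum. Causality keeps this number fixed for all $c>0$. Negative definiteness on a subspace is an open condition. Therefore
\be
\K\equiv\K_{\theta^v}\quad\text{has at most four negative directions.}
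\label{four}
\ee

To evaluate $\K$ we use $2\times2$ blocks,
\be
\g^u=-i\begin{pmatrix}0&0\\1&0\end{pmatrix},\;\;
\g^v=-i\begin{pmatrix}0&1\\0&0\end{pmatrix},\;\;
\g^i=\begin{pmatrix}\s_i&0\\0&-\s_i\end{pmatrix},\;\;
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\ee
The component $\Psi_v$ drops out, and we set
\be
\Psi_i=\binom{p_i}{q_i}\,,\qquad\Psi_u=2i\binom rw\,,\qquad\chi=\binom\phi\eta\,.
\ee
Assign level $0$ to $(p_i,\phi)$, level $1$ to $(q_i,r,\eta)$ and level $2$ to $w$. Counting indices in~\eqref{K}, the coefficient pairing two variables has weight two minus the sum of their levels. Split $q_i=q_i^T+\frac12\s_i\tau$, with $\tau=\s.q$. Then
\begin{align}
\K={}&|q^T|^2-\tfrac12|\tau|^2-2m\,\re\tau^\dagger\eta+\tfrac12\Lambda|\eta|^2
+2\,\re\big[r^\dagger(\tau+m\eta)+w^\dagger(\s.p-m\phi)\big]\nonumber\\
&+2\,\re\big[q_i^\dagger J_i+r^\dagger J_r+\eta^\dagger J_\eta\big]\nonumber\\
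&+\tfrac14\k^2|f|^2|\phi|^2+{\cal E}+\K^{(2)}\,.
\label{levels}
\end{align}
The three lines have coefficients of weight zero, one and two. The sources $J$ are linear in $(p,\phi)$ and in $j_1$. The last line depends on $(p,\phi)$ only. Its first term comes from the Einstein tensor in $C^v$, the term ${\cal E}=\frac e2\,\re\bar\chi\,\Gamma_1^{\m\n v}F_{\m\n}\chi$ vanishes with $\zeta_0$, and $\K^{(2)}$ is the form~\eqref{K} built from $(\Gamma_2,M_2)$.

The level one block has signature $(6,2)$. Indeed $q^T$ gives $(2,0)$, the pair $(r,\tau+m\eta)$ gives $(2,2)$, and what remains is $\frac12\Delta|\eta|^2$. We eliminate this block by completing squares. Write $J_i=J_i^T+\s_iJ_\tau$, with $J_\tau=\frac12\s.J$. Varying $r$ sets $\tau=-m\eta-J_r$, and extremizing over $q^T$ and $\eta$ leaves ${\cal H}+2\,\re w^\dagger(\s.p-m\phi)$, where
\begin{align}
{\cal H}={}&\tfrac14\k^2|f|^2|\phi|^2+{\cal E}+\K^{(2)}+2|J_\tau|^2\nonumber\\
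&-|J^T|^2-\tfrac12|J_r+2J_\tau|^2-\frac2\Delta\,\Big|J_\eta+\frac m2J_r-mJ_\tau\Big|^2\,.
\label{H}
\end{align}
The multiplier $w$ supplies two more negative directions, which exhausts~\eqref{four}. Causality thus requires
\be
{\cal H}(p,\phi)\geq0\qquad\text{whenever}\qquad\s.p=m\phi\,.
\label{positive}
\ee

\subsection{A Sum Rule}

All the unknown couplings $(\Gamma_2,M_2)$ sit in $\K^{(2)}$. In a constant field this term can cancel the negative ones in~\eqref{H}, which is how the model of~\cite{PR} succeeds. In the wave~\eqref{wave} there are polarizations on which it averages to zero.

Take $\chi=(\phi(x,y),0)$ and $p_i=-D_i\phi$. Then~\eqref{nester}, applied to $(\Gamma_2,M_2)$, gives
\be
\K^{(2)}=a^{-3}\,\partial_i\big(a^2U_2^{iv}\big)\,,\qquad
U_2^{iv}=i\bar\chi\big(\Gamma_2^{ivj}D_j\chi-M_2^{iv}\chi\big)\,.
\label{total}
\ee
Here we used that $\Gamma_2$ and $M_2$ have no component with an upper $u$ vector index. The constraint in~\eqref{positive} becomes a Dirac equation on the wavefront,
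\be
(\s_i\partial_i+ma)\,a^{1/2}\phi=0\,.
\ee
It separates as
\be
\phi=a^{-1/2}e^{iky}\binom{h_+}{-h_-}\,,\qquad h_\pm'=\pm k\,h_\pm+ma\,h_\mp\,.
\label{modes}
\ee
We now choose solutions and an average $\langle\,\cdot\,\rangle$, normalized by $\langle|f|^2|\phi|^2\rangle=1$.

For $\Lambda=0$, take $\lambda>m$, $k=\pm\sqrt{\lambda^2-m^2}$ and $h_\pm=\sqrt{\lambda\pm k}\;e^{\lambda x}$. Average over $y$ at $x=0$. By~\eqref{two}, the growth of $\phi$ exactly compensates the decay of the couplings, so the $y$-average of $U_2^{1v}$ is independent of $x$.

For $\Lambda<0$, take $k=\pm1$, $1<\lambda\leq2$ and the solution with $h_\pm\sim x^{mL}$ at $x=0$. Both components stay positive. For $k=1$ the ratio $\rho=h_-/h_+$ obeys $\rho'=-2\rho+(mL/x)(1-\rho^2)$, so $\rho=O(1/x)$ at large $x$. Then $h_+'/h_+=1+O(x^{-2})$, and $h_+$ is asymptotic to a multiple of $e^x$. For $k=-1$ the components are exchanged. Average with the measure $a^3dx\,dy$, over $x>0$ and a period in $y$. By~\eqref{two}, the $y$-average of $a^2U_2^{1v}$ is $O(x^{2+2mL})$ at the origin and decays exponentially at infinity.

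In both cases~\eqref{total} yields
\be
\langle\K^{(2)}\rangle=0\,,
\label{sumrule}
\ee
whatever the couplings. Averaging~\eqref{positive}, we are left with
\be
\Big\langle|J^T|^2+\tfrac12|J_r+2J_\tau|^2+\frac2\Delta\Big|J_\eta+\frac m2J_r-mJ_\tau\Big|^2\Big\rangle
\leq\frac{\k^2}4+\big\langle{\cal E}+2|J_\tau|^2\big\rangle\,.
\label{master}
\ee
The only couplings remaining in this inequality are $e$ and the six constants $\zeta_n$.

\subsection{The Mass Bound}

Let $\ell\equiv\lambda/a$ be the local wavenumber. We send $\ell_*\to\infty$, where $\ell_*=\lambda$ for $\Lambda=0$ and $\ell_*=1/[L(\lambda-1)]$ for $\Lambda<0$. In the second case $a^3|f|^2|\phi|^2$ behaves as $x^2e^{-2(\lambda-1)x}$ at large $x$. So in both cases $|k|/\lambda\to1$ and
\be
\big\langle\ell^{\,n}|f|^2|\phi|^2\big\rangle\sim c_n\,\ell_*^{\,n}\,,\qquad c_n>0\,.
\label{moments}
\ee
We say that a source is $O(\ell^n)$ if it is bounded by a constant, independent of $x$, $y$ and $\lambda$, times $(m+\ell)^n|f||\phi|$.

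The largest terms in the sources involve the helicity $\pm3/2$ part of $p_i$. Labelling spinor components by arrows and using~\eqref{modes}, this is
\be
P\equiv\binom{(p_1-ip_2)_\uparrow}{(p_1+ip_2)_\downarrow}=-\frac{2k}\lambda\,\ell\,\s_3\phi+\cdots\,,
\label{P}
\ee
where the remainder is bounded by a constant times $|\phi|$. For $k>0$ the lower component of $\phi$ is suppressed by a factor of order $m/\ell$, and for $k<0$ the upper one is. The two signs of $k$ therefore test the two entries of a diagonal matrix separately.

Put $\f\equiv\s.f$ and $Z_n\equiv{\rm diag}(\zeta_n,\zeta_n^*)$. The sources are computed in the Appendix, and we use them in four steps.

(i) We always have $J_\tau=O(\ell)$, and $\langle{\cal E}\rangle$ grows at most as $\ell_*$. So the right side of~\eqref{master} grows at most as $\ell_*^2$. On the other hand
\be
J_r=\pm2i\,\ell\,Z_0\s_3\f P+O(\ell)\,.
\label{step1}
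\ee
By~\eqref{moments} and~\eqref{P}, the second square in~\eqref{master} grows as $\ell_*^4$ unless $\zeta_0=0$. Hence $\Gamma_1=0$ and ${\cal E}=0$.

(ii) Now $J_r=O(1)$, $J_\tau=O(\ell)$ and
\be
J_\eta=-\tfrac i2\,\ell\,(Z_4+\s_3Z_5)\,\f P+O(\ell)\,.
\label{step2}
\ee
The third square grows as $\ell_*^4$ for some sign of $k$, unless $Z_4+\s_3Z_5=0$. Hence $\zeta_4=\zeta_5=0$.

(iii) Now $J_r$ and $J_\tau$ are both $O(1)$, so the right side is bounded, while
\be
J_\eta=\s_1\big(\tfrac12Z_2+2iZ_3\big)\f P+O(1)\,.
\label{step3}
\ee
The third square grows as $\ell_*^2$ for some sign of $k$, unless $Z_2+4iZ_3=0$. Hence $\zeta_2=\zeta_3=0$.

(iv) Only the dipole is left, and its sources are exactly
\be
J_i=\tfrac12Z_1\f\s_i\phi\,,\qquad J_\tau=J_r=0\,,\qquad J_\eta=\tfrac12(mZ_1-e)\f\phi\,.
\label{step4}
\ee
Inequality~\eqref{master} becomes
\be
\frac{|\zeta|^2}2+\frac{|e-m\zeta|^2}{2\Delta}\leq\frac{\k^2}4\,,
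\ee
which is~\eqref{main}. This completes the proof.

The argument holds unchanged at $\k=0$, where~\eqref{wave} with $H=0$ is a Maxwell wave on a fixed Minkowski or AdS space. It then gives $\zeta=0$ and $e=0$. In particular, no addition of gradient terms within the class~\eqref{class} can make the model of~\cite{PR} causal in all weak source-free fields.

\section{Conclusions}
\label{concl}

The Planckian mass requirement found in~\cite{DW} for particular couplings holds for the whole class~\eqref{class} when $\Lambda\leq0$, and its exact form is $4m^2+\Lambda\geq2e^2/\k^2$. In flat space the best dipole lowers the minimal coupling threshold for $m^2$ by a factor $3/4$, to the KK value. No further coupling lowers it, because the sum rule~\eqref{sumrule} removes all terms beyond those linear in $F$, and causality removes every linear term but the dipole. The lightest causal field has $g=1$. By~\eqref{gbound}, the value $g=2$ costs a factor two in mass.

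These results have definite limits. For $\Lambda>0$ we have proved that~\eqref{main} is sufficient, but its necessity only among dipole models. The field is a probe, and the background obeys the uncorrected Einstein--Maxwell equations. Our criterion is that of characteristics, so we do not claim that a violation is observable below the cutoff of an effective theory, such as one for the $\Omega^-$. Finally, we have not treated $s\geq2$.

A causal description of a lighter charged $s=3/2$ particle must therefore leave this framework, for example through additional fields, higher derivatives of $\psi_\m$, or non-locality. Hadrons and string states are both accompanied by additional fields.

\appendix
\section*{Appendix: Linear Couplings}

The terms $\Gamma_1$ and $M_1$ are Lorentz covariant linear functions of the jet of a Maxwell solution on the vacuum. At derivative order $n$, the independent part of such a jet transforms as $(1+\frac n2,\frac n2)$ plus its conjugate. Maxwell's equations and commutators express the rest through lower orders.

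The Clifford algebra is $2(0,0)+2(\frac12,\frac12)+(1,0)+(0,1)$. Tensoring it with $(\frac12,\frac12)$ gives the representation of $\Gamma$, which contains $(1,0)$ twice and $(\frac32,\frac12)$ once. Tensoring it with $(1,0)+(0,1)$ gives that of $M$, which contains $(1,0)$ three times and $(\frac32,\frac12)$ twice. Neither contains any $n\geq2$ representation. By Schur's lemma and~\eqref{real}, $\Gamma_1$ has six real parameters and $M_1-\frac12D\Gamma_1$ has ten.

Those of $M_1$ are the ten in~\eqref{linear}; their independence is visible in~\eqref{N} below. Besides $X_0$, the kinetic term may contain
\be
[\hat Y,\g^{\m\n\r}]+\g^5[\hat Y',\g^{\m\n\r}]\,,
\ee
with $Y$ and $Y'$ of the form~\eqref{X}. These are removed by $\psi_\m\to S\psi_\m$, with $S=\exp(\hat Y-\g^5\hat Y')$. This redefinition preserves the class~\eqref{class}. It acts on shocks invertibly, as $(\Psi_\m,\chi)\to(S\Psi_\m-(D_\m S)\chi,\,S\chi)$, and so leaves the characteristics unchanged. This establishes~\eqref{linear}.

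On the wave we have\footnote{Other orientation conventions conjugate the $\zeta_n$ or reverse $\zeta_0$ and $\zeta_5$, without affecting the argument. We take $\g^5={\rm diag}(\s_3,-\s_3)$.} $\s_i(X_n)_{ui}=Z_n\f$ and $\beta\hat X_n=-2i\,{\rm diag}(Z_n\f,0)$. The matrix $\f$ is off-diagonal, with upper entry $a^{-2}e^{-\lambda z}$ and lower entry its conjugate. Thus, for any diagonal $Z$,
\begin{gather}
a^{-1}(\partial_i\f)\,p_i=-\ell\,\f P+O(\ell)\,,\qquad
a^{-1}\epsilon_{ij}(\partial_j\f)\,p_i=-i\ell\,\s_3\f P+O(\ell)\,,\nonumber\\
\s_iZ\f\,p_i=\s_1Z\f P\,.
\label{ids}
\end{gather}
Each $p_i$ or transverse derivative of $F$ costs at most one power of $\ell$. The derivatives $\nabla_u$ and $\nabla_v$ act only through the constant vacuum connection and cost none, and the same is true of commutators.

The coupling $X_0$ enters $J_r$ through $\Gamma_1^{uvi}=\pm\frac i2\epsilon_{ij}\nabla_j\hat X_0$, which with~\eqref{ids} gives~\eqref{step1}. It enters $J_i$ through $\Gamma_1^{ivj}\propto\nabla_u\hat X_0$ and through $D\Gamma_1$, which is a commutator. The rest of $M_1$ has at most one derivative and multiplies $\phi$ in $J_i$ and $J_r$. Hence $J_i=O(\ell)$, as used in step (i).

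Now let $X_0=0$. Then $iM_1^{iv}={\rm diag}(N_i,N_i^\dagger)$, where
\be
N_i=\tfrac12Z_1\f\s_i+\s_i\big(\tfrac12Z_2+2iZ_3\big)\f
+\tfrac i2(Z_4+\s_3Z_5)\,a^{-1}\partial_i\f+\cdots\,.
\label{N}
\ee
The dots are connection terms without derivatives of $\f$, which vanish with $\zeta_4$ and $\zeta_5$. From~\eqref{K},
\be
J_i=N_i\phi\,,\qquad J_\eta=N_ip_i-\frac e2\,\f\phi+\delta J_\eta\,,
\label{J}
\ee
where $\delta J_\eta$ comes from $D_\m M_1^{\m v}$. By Maxwell's equations this divergence receives nothing from $X_1$ and $X_2$, the term $-2\nabla^v\hat X_3=\nabla_u\hat X_3$ from $X_3$, and commutators from $X_4$ and $X_5$. The source $J_r$ comes from $M_1^{uv}$, which contains no transverse derivative of $\f$. So $\delta J_\eta$ and $J_r$ are $O(1)$, and both vanish when $\zeta_3=\zeta_4=\zeta_5=0$. Equations~\eqref{step2}--\eqref{step4} follow from~\eqref{ids}--\eqref{J}, the constraint $\s.p=m\phi$, and $\s_i\s_j\s_i=0$.

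\end{document}
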